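\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Rank and Cohomology without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Symonds' theorem that only finitely many mod-$p$ cohomology rings occur among the finite $p$-groups of bounded rank. It uses neither Castelnuovo--Mumford regularity nor powerful groups, and it is the same for every prime.
\end{abstract}

\maketitle

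\section{Introduction}
\label{sec:intro}

Carlson \cite{carlson} showed that the $2$-groups of a fixed coclass give rise to finitely many mod-$2$ cohomology rings, and he conjectured the analogue for odd primes. D\'{i}az, Garaialde and Gonz\'{a}lez \cite[5.2]{dgg2} proposed that a bound on the rank should be enough, where a group has rank at most $r$ if each of its subgroups has a generating set of at most $r$ elements. Symonds \cite[1.1]{Sy} proved this.

\begin{theorem}
\label{th:main}
Let $p$ be a prime and $r$ a positive integer. Up to isomorphism of graded $\mathbb F_p$-algebras, only finitely many algebras occur as $H^*(G;\mathbb F_p)$ with $G$ a finite $p$-group of rank at most $r$.
\end{theorem}

Carlson's conjecture and a version for pro-$p$ groups are deduced from this theorem in \cite{Sy}, and a version for profinite groups in \cite{SyP}. Special cases had been obtained in \cite{dgg, dgg2, gg}. Our purpose is to give a simpler proof of Theorem~\ref{th:main} itself.

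The proof in \cite{Sy}, the only earlier one that we know, rests on two substantial bodies of work. One is the Regularity Theorem \cite{SyR}, which bounds the degrees of generators and relations in terms of a set of parameters. The other is the theory of powerful groups \cite{LM}, together with the calculation of the cohomology of the $\Omega$-extendible ones \cite{ms, weigel}. A subgroup of this kind and of bounded index is constructed by comparing three spectral sequences, with a separate argument for $p=2$. Parameters are then obtained using Dickson invariants, the Evens norm and Quillen's $F$-isomorphism theorem.

We keep Symonds' outline: bound the dimensions of the cohomology groups and the degrees of some parameters, first for a subgroup of bounded index and then for the whole group, and finally count. Of the results just listed, however, we need only the Evens norm. This is made possible by two observations.

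The first is that it is easier to count cochain complexes than presentations. A resolution of Benson and Carlson \cite{BC} computes $H^*(G)$ from a free module over a polynomial ring. Once this complex has been made minimal, its differential is a matrix of bounded size whose entries are polynomials of bounded degree over $\mathbb F_p$. There are finitely many such matrices.

The second is that we need not calculate the cohomology of the subgroup. It is enough that its elements of order at most $p^2$ be central, and a centraliser considered by Alperin \cite{alperin} has this property. We filter its group algebra by giving each group element a weight inversely proportional to its order. In the resulting spectral sequence all the polynomial generators have the same weight, and this leaves room for non-zero differentials on only a bounded number of pages.

The tools are old. Filtered group algebras go back to Jennings, Lazard and Quillen \cite{jennings, lazard, quillen}, and the spectral sequence is that of May \cite{may}. Minimal complexes over polynomial rings are familiar from transformation groups \cite{AP}. Counting over a finite field, and taking $p$th powers to get past a bounded number of differentials, both occur in \cite{carlson}. We include proofs of what we take from \cite{alperin} and \cite{BC}, so that only textbook material is assumed.

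\section{Generators and Differentials}
\label{sec:count}

Throughout, $p$ is a fixed prime, $k=\mathbb F_p$, groups are finite $p$-groups and $H^*(G)=H^*(G;k)$. By \emph{parameters} for $G$ we mean finitely many homogeneous classes of positive even degree such that $H^*(G)$ is a finitely generated module over the subalgebra that they generate. They need not be algebraically independent.

\begin{definition}
A class $\mathcal C$ of groups is \emph{bounded} if
\begin{enumerate}[(a)]
\item for each $i$, the numbers $\dim H^i(G)$, $G\in\mathcal C$, are bounded, and
\item there is a $D$ such that every $G\in\mathcal C$ has parameters of degree at most $D$.
\end{enumerate}
\end{definition}

The next result corresponds to \cite[2.2]{Sy}, which is where regularity enters that paper.

\begin{proposition}
\label{pr:count}
The cohomology rings of the groups in a bounded class lie in finitely many graded isomorphism classes.
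\end{proposition}

We use the following form of the construction of Benson and Carlson \cite{BC}. Its proof is recalled in Section~\ref{sec:misc}.

\begin{lemma}
\label{le:bc}
Let $\zeta_1,\dots,\zeta_m$ be non-zero parameters for $G$, of degrees $n_1,\dots,n_m$. Let $P=k[z_1,\dots,z_m]$ be a polynomial ring with $\deg z_i=n_i$, acting on $H^*(G)$ through $z_i\mapsto\zeta_i$. Then there is a graded free $P$-module $M$, with a finite basis in degrees between $0$ and $\sum_i(n_i-1)$ and a $P$-linear differential $d$ of degree $1$, such that $H^*(M,d)\cong H^*(G)$ as graded $P$-modules.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:count}.]
We may take the parameters in (b) to be linearly independent, and then (a) bounds their number. After dividing the class into finitely many parts, we may therefore assume that $m$ and $n_1,\dots,n_m$, and hence $P$, are the same for all the groups $G$. Let $M$ be as in Lemma~\ref{le:bc} and put $\mathfrak m=(z_1,\dots,z_m)$.

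Suppose that $dv\notin\mathfrak mM$ for some homogeneous $v\in M$. Then $v$ and $dv$ are non-zero modulo $\mathfrak mM$ and have different degrees, so they are part of a homogeneous basis of $M$. Factoring out the acyclic subcomplex $Pv\oplus P\,dv$ leaves a complex of smaller rank with all the properties in the lemma. Thus we may assume that $dM\subseteq\mathfrak mM$. Now $dM^j\subseteq\sum_i z_iM^{j+1-n_i}$, so
\begin{align*}
\dim M^j&=\dim H^j(G)+\dim dM^{j-1}+\dim dM^j\\
&\leq\dim H^j(G)+\dim M^{j-1}+\sum_{i=1}^m\dim M^{j+1-n_i}.
\end{align*}
Each $n_i$ is at least $2$ and $M$ is zero in negative degrees. By (a) and induction on $j$, each $\dim M^j$ is bounded independently of $G$.

The basis of $M$ lies in a fixed finite range of degrees, so there are finitely many possibilities for the graded module $M$. For each of them there are finitely many possibilities for $d$, since $d$ is determined by its values on the basis and each $M^j$ is a finite set. This gives finitely many possibilities for $H^*(G)$ as a graded $P$-module.

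Fix one of these modules and a finite set of homogeneous generators for it. The cup product is $P$-bilinear, because the $\zeta_i$ are central. It is therefore determined by the products of pairs of generators, and each of these lies in a prescribed homogeneous component, which is again a finite set.
\end{proof}

Parameters will be found by means of a standard observation.

\begin{lemma}
\label{le:lift}
Consider a spectral sequence of graded-commutative algebras that converges to $H^*(G)$, with a filtration that is finite in each degree. Suppose that some page is a finitely generated module over the subalgebra $S$ generated by finitely many bihomogeneous permanent cycles of positive even total degree at most $D$. Then $G$ has parameters of degree at most $D$.
\end{lemma}

\begin{proof}
The ring $S$ is noetherian and the $S$-module $E_\infty$ is a subquotient of the given page, so it is finitely generated. Lift the images in $E_\infty$ of the given cycles to $H^*(G)$, and do the same for a finite set of bihomogeneous module generators of $E_\infty$. By induction along the filtration, the latter lifts generate $H^*(G)$ over the subalgebra generated by the former.
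\end{proof}

\begin{lemma}
\label{le:index}
If $\mathcal C$ is bounded and $f$ is fixed, then the groups that have a subgroup in $\mathcal C$ of index at most $p^f$ form a bounded class.
\end{lemma}

\begin{proof}
By induction on $f$, it is enough to consider groups $G$ with a normal subgroup $N\in\mathcal C$ of index $p$. We use the Lyndon--Hochschild--Serre spectral sequence
\[
E_2^{a,b}=H^a(G/N;H^b(N))\Longrightarrow H^{a+b}(G).
\]
The periodic resolution for the cyclic group $G/N$ shows that each column $E_2^{a,*}$ is a subquotient of $H^*(N)$ as a module over $E_2^{0,*}=H^*(N)^{G/N}$. It also shows that multiplication by a generator $u$ of $E_2^{2,0}$ maps $E_2^{a,*}$ onto $E_2^{a+2,*}$ for all $a\geq0$. In particular, $\dim H^i(G)\leq\sum_{b\leq i}\dim H^b(N)$, which gives (a).

Let $\zeta_1,\dots,\zeta_m$ be parameters for $N$ of degree at most $D$, where $D\geq 2$. The Evens norm (\cite[\S6.1]{evens}, \cite[\S4.1]{benson}) satisfies
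\[
\res^G_N\mathcal N^G_N(1+\zeta_i)=\prod_{g\in G/N}(1+g\zeta_i).
\]
Thus the elementary symmetric functions of the $p$ classes $g\zeta_i$ are restrictions from $G$, so they are permanent cycles in $E_2^{0,*}$. Their degrees are at most $pD$. Let $S$ be the algebra that they generate as $i$ varies. Each $\zeta_i$ is a root of the monic polynomial $\prod_g(t-g\zeta_i)\in S[t]$, so $H^*(N)$ is finitely generated over $S$. Hence so are the columns $E_2^{0,*}$ and $E_2^{1,*}$, and $E_2$ is finitely generated over $S[u]$. Since $u$ is also a permanent cycle, Lemma~\ref{le:lift} gives (b).
\end{proof}

\section{$p^2$-Central Groups}
\label{sec:central}

We write $|g|$ for the order of $g$ and $[x,g]=x^{-1}g^{-1}xg$, so that $x^g=x[x,g]$. A group $N$ is \emph{$p^2$-central} if all its elements of order at most $p^2$ are central. For such a group we put $\Omega_i=\{x\in N:x^{p^i}=1\}$, $i\geq0$.

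The group theory that we need is known (see \cite{alperin}, \cite[III.12]{huppert} and \cite{GW}). All of it follows from one calculation.

\begin{lemma}
\label{le:comm}
Let $K$ be a normal subgroup of $G$ and let $x\in G$ be central modulo $K$. Suppose that $x^p$ centralises $K$, that $x^{p^2}$ is central in $G$, and that the elements of $K$ of order at most $p^2$ are central in $K\langle x\rangle$. Then $[x,g]^{p^2}=1$ for all $g\in G$.
\end{lemma}

\begin{proof}
We prove this for $g$ in the $i$th term of the lower central series of $G$, by downward induction on $i$. The element $c=[x,g]$ lies in $K$ and in the next term of the series. By induction, $[x,c]\in K$ has order at most $p^2$, so it commutes with $x$ and $c$. It follows that $[x,c]^p=[x^p,c]=1$. As $p$ divides $\binom{p^2}{2}$, even when $p=2$, we obtain
\[
x^{p^2}=(x^g)^{p^2}=(xc)^{p^2}=x^{p^2}c^{p^2}[c,x]^{\binom{p^2}{2}}=x^{p^2}c^{p^2}. \qedhere
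\]
\end{proof}

\begin{lemma}
\label{le:omega}
If $N$ is $p^2$-central then, for all $i\geq0$, the set $\Omega_i$ is a normal subgroup and $\Omega_{i+2}/\Omega_i$ is central in $N/\Omega_i$.
\end{lemma}

\begin{proof}
Certainly $\Omega_1$ is a central subgroup. Let $x\in\Omega_3$ and $g\in N$. Then $x^p$ is central, so Lemma~\ref{le:comm} with $K=G=N$ shows that $[x,g]$ has order at most $p^2$ and is therefore central. Hence $[x,g]^p=[x^p,g]=1$. This says that $N/\Omega_1$ is again $p^2$-central. By induction, each $\Omega_i$ is a normal subgroup with $p^2$-central quotient, as required.
\end{proof}

Now let $N\neq1$ be $p^2$-central, of exponent $q$. Define the \emph{weight} of an element $g\neq1$ to be the positive integer
\[
w(g)=q/|g|.
\]
Let $I_s\subseteq kN$ be the span of the products $(h_1-1)\cdots(h_l-1)$ with $l\geq0$, $1\neq h_j\in N$ and $\sum_jw(h_j)\geq s$. Then $I_0=kN$, $I_1$ is the augmentation ideal $I$, and $I_sI_t\subseteq I_{s+t}$. Since $I$ is nilpotent, $I_s=0$ for large $s$. Let $R=\bigoplus_sI_s/I_{s+1}$ be the associated graded algebra; we refer to its grading as weight too.

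\begin{theorem}
\label{th:graded}
Let $n$ be the rank of $\Omega_1$. There are powers $q_1,\dots,q_n>1$ of $p$ such that
\[
R\cong k[x_1,\dots,x_n]/(x_1^{q_1},\dots,x_n^{q_n}),
\]
where $x_j$ has weight $q/q_j$. In particular, the $n$ relations all have the same weight $q$.
\end{theorem}

\begin{proof}
By construction, $R$ is generated by the classes $\bar g$ of the elements $g-1$ in weight $w(g)$. Suppose that $w(g)\geq w(h)$. By Lemma~\ref{le:omega}, either $[g,h]=1$ or $w([g,h])\geq p^2w(g)>w(g)+w(h)$. The identity
\[
(g-1)(h-1)-(h-1)(g-1)=hg([g,h]-1)
\]
now shows that $R$ is commutative.

By the same lemma, $\Omega_{i+1}/\Omega_{i-1}$ is abelian for $i\geq1$. So the quotients $V_i=\Omega_i/\Omega_{i-1}$ are vector spaces over $k$, and taking $p$th powers induces linear maps $V_{i+1}\to V_i$, which are plainly injective. Choose a basis of the last non-zero $V_i$, extend its image to a basis of $V_{i-1}$, and continue down to $V_1$. This produces $g_1,\dots,g_n\in N$, of orders $q_1,\dots,q_n$, such that for each $i$ the elements $g_j^{q_j/p^i}$ with $q_j\geq p^i$ form a basis of $V_i$. In particular, $|N|=q_1\cdots q_n$. Put $x_j=\bar g_j$.

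Let $p\leq p^i\leq q$ and $s=q/p^i$. The map $\Omega_i\to I_s/I_{s+1}$ induced by $g\mapsto g-1$ vanishes on $\Omega_{i-1}$, and it is a homomorphism because
\[
gh-1=(g-1)+(h-1)+(g-1)(h-1).
\]
Since $g^p-1=(g-1)^p$, it follows that $\bar g$ is a linear combination of the $x_j^{q_j/p^i}$ with $q_j\geq p^i$ whenever $|g|=p^i$. Thus the $x_j$ generate $R$. They satisfy $x_j^{q_j}=0$, so $R$ is a quotient of the algebra in the statement. Both algebras have dimension $|N|$.
\end{proof}

\section{Subgroups}
\label{sec:sub}

The following is a special case of a theorem of Alperin \cite{alperin}, together with the obvious estimate of the index.

\begin{theorem}
\label{th:sub}
A group $G$ of rank at most $r$ has a $p^2$-central normal subgroup of index at most $p^{2r^2}$.
\end{theorem}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $G$ of exponent dividing $p^2$, and let $N=C_G(A)$. Since $A$ is generated by $r$ elements, $|G:N|\leq|\Aut A|\leq|A|^r\leq p^{2r^2}$. As $A$ is central in $N$, it suffices to show that $A$ contains every element of $N$ of order at most $p^2$.

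Suppose that it does not. Going up a chief series of $G$ from $A$ to $N$, let $K$ be the last term whose elements of order at most $p^2$ all lie in $A$. The next term is $K\langle x\rangle$ for some $x\in N\setminus K$ with $x^{p^2}=1$. Chief factors are central of order $p$, so $x$ is central modulo $K$ and $x^p\in K$; hence $x^p\in A$. The hypotheses of Lemma~\ref{le:comm} are satisfied, so for every $g\in G$ the element $[x,g]$ of $K$ has order at most $p^2$ and thus lies in $A$. But then $A\langle x\rangle$ is normal, abelian and of exponent dividing $p^2$, contrary to the maximality of $A$.
\end{proof}

\section{Parameters}
\label{sec:para}

\begin{proposition}
\label{pr:central}
If $N$ is $p^2$-central of rank at most $r$, then $\dim H^i(N)\leq\binom{r+i-1}{i}$ for all $i$, and $N$ has parameters of degree at most $2p^{4^r}$.
\end{proposition}

\begin{proof}
We may assume that $N\neq1$. We use the notation of Section~\ref{sec:central}; note that $n\leq r$. The ring $H^*(N)=\Ext_{kN}^*(k,k)$ is the cohomology of the normalised bar complex $C^i=\Hom_k(I^{\otimes i},k)$, in which the product is concatenation and
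\[
(df)(a_0\otimes\dots\otimes a_i)=\sum_{j=1}^i(-1)^jf(a_0\otimes\dots\otimes a_{j-1}a_j\otimes\dots\otimes a_i).
\]
Say that $f\in C^i$ has weight at most $t$ if it vanishes on $I_{s_1}\otimes\dots\otimes I_{s_i}$ whenever $s_1+\dots+s_i>t$. This defines an increasing filtration that is finite in each degree and compatible with the differential and the product. The associated graded complex is the normalised bar complex of $R$. We obtain a spectral sequence of algebras, bigraded by degree and weight,
\[
E_1=\Ext^*_R(k,k)\Longrightarrow H^*(N),
\]
in which $d_l$ raises degree by $1$ and lowers weight by $l$.

The maps in the minimal resolution of $k$ over $k[x_j]/(x_j^{q_j})$ are alternately $x_j$ and $x_j^{q_j-1}$. The corresponding $\Ext$ algebra is that of a cyclic group. It is free over a polynomial ring $k[y_j]$ on two generators, of degrees $0$ and $1$, and $y_j$ has degree $2$ and the weight of the relation $x_j^{q_j}$, namely $q$. By Theorem~\ref{th:graded} and the K\"unneth formula, $E_1$ is graded-commutative and is free over $k[y_1,\dots,y_n]$ on $2^n$ bihomogeneous generators. Its dimension in degree $i$ is $\binom{n+i-1}{i}$, which proves the first claim.

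Define the \emph{defect} of an element of degree $i$ and weight $t$ to be $qi-2t$. Every $y_j$ has defect $0$. So the defects that occur in $E_1$, and hence those on all later pages, lie in one set of at most $2^n$ integers. But $d_l$ raises defect by $q+2l$, so it is zero unless $q+2l$ is the difference of two of these integers. Therefore \emph{at most $4^r$ of the differentials $d_l$, $l\geq1$, are non-zero.}

If $y\in E_l$ has even degree then $d_l(y^p)=py^{p-1}d_l(y)=0$. Starting with $y_j$ and taking a $p$th power on each page where the differential is non-zero, we see that $y_j^{e}$ is a permanent cycle for $e=p^{4^r}$. Since $E_1$ is finitely generated over $k[y_1^e,\dots,y_n^e]$, the second claim follows from Lemma~\ref{le:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}.]
By Proposition~\ref{pr:central}, the $p^2$-central groups of rank at most $r$ form a bounded class. By Theorem~\ref{th:sub} and Lemma~\ref{le:index}, so do all the groups of rank at most $r$. Now apply Proposition~\ref{pr:count}.
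\end{proof}

\section{Miscellaneous Results}
\label{sec:misc}

We end with the promised account of the Benson--Carlson resolution and a comment on explicit bounds.

\begin{proof}[Proof of Lemma~\ref{le:bc}.]
Let $F$ be a resolution of $k$ by finitely generated free $kG$-modules. The class $\zeta_i$ is represented by a non-zero homomorphism from the image of $F_{n_i}\to F_{n_i-1}$ to $k$. Let $T_i$ be the quotient of $F_{n_i-1}$ by the kernel of this homomorphism. Then $\zeta_i$ is the class of the exact sequence
\begin{equation}
\label{eq:yoneda}
0\to k\to T_i\to F_{n_i-2}\to\dots\to F_0\to k\to0.
\end{equation}

We claim that $T=T_1\otimes\dots\otimes T_m$ is projective. Tensor \eqref{eq:yoneda} with a finite-dimensional $kG$-module $W$. The modules $F_j\otimes W$ are free, so dimension shifting gives exact sequences
\begin{multline*}
H^{j-n_i}(G;W)\xrightarrow{z_i}H^j(G;W)\to H^j(G;T_i\otimes W)\\
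\to H^{j+1-n_i}(G;W)\xrightarrow{z_i}H^{j+1}(G;W)
\end{multline*}
for $j>n_i$, compatible with the action of $P$. Hence if $H^*(G;W)$ is finitely generated over $P$, then so is $H^*(G;T_i\otimes W)$. Moreover, in high degrees the latter is annihilated by $z_i^2$, and by the square of any homogeneous element that annihilates $H^*(G;W)$ in high degrees. Begin with $W=k$ and tensor with each $T_i$ in turn. We find that $H^*(G;T)$ is finitely generated over $P$ and is annihilated in high degrees by a power of every $z_i$. So $H^j(G;T)=0$ for large $j$. As $k$ is the only simple $kG$-module, the minimal injective resolution of $T$ is finite, and as $kG$ is self-injective, $T$ is projective.

Let $Y_i$ be the complex $T_i\to F_{n_i-2}\to\dots\to F_0$, in degrees $n_i-1,\dots,0$. Splicing infinitely many copies of $Y_i$ by means of \eqref{eq:yoneda} gives a periodic resolution $X_i$ of $k$. It has a chain endomorphism $z_i$ of degree $-n_i$ that sends the first copy of $Y_i$ to zero and each later copy identically onto the one before. Put $X=X_1\otimes\dots\otimes X_m$. This is a resolution of $k$, by the K\"unneth formula. It is projective, since each term is a sum of tensor products that either have a free factor or are equal to $T$.

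The $n_i$ are even, so the $z_i$ induce commuting chain endomorphisms of $X$. They make $M=\Hom_{kG}(X,k)$ into a graded $P$-module with a $P$-linear differential and cohomology $H^*(G)$. By construction,
\[
M\cong P\otimes\Hom_{kG}(Y_1\otimes\dots\otimes Y_m,k)
\]
as graded $P$-modules, so $M$ has a finite basis in the stated degrees.

Finally, let $\varepsilon\colon X_0\to k$ be the augmentation. Augmenting the factors other than $X_i$ and then truncating gives a chain map from $X$ to \eqref{eq:yoneda} that lifts the identity of $k$ and is $\varepsilon z_i$ in degree $n_i$. Thus the cocycle $\varepsilon z_i$ represents $\zeta_i$. By the description of the cup product as composition of chain maps, $z_i$ acts on $H^*(G)$ as multiplication by $\zeta_i$.
\end{proof}

\begin{remark}
Each step of index $p$ in Lemma~\ref{le:index} multiplies the bound on the Poincar\'e series by $(1-t)^{-1}$ and the bound on the degrees of the parameters by $p$. A group $G$ of rank at most $r$ therefore has parameters of degree at most $2p^{4^r+2r^2}$, and
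\[
\dim H^i(G)\leq\binom{2r^2+r+i-1}{i}.
\]
Like the bound in \cite[1.2]{Sy}, this is independent of $p$. The finer group theory used there gives the better constant $r(\lceil\log_2r\rceil+4)$ or less in place of $2r^2+r$ for large $r$, but the size of the constant plays no part in Theorem~\ref{th:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge University Press, 1993.

\bibitem{alperin} J.~L.~Alperin, Centralizers of abelian normal subgroups of $p$-groups, \emph{J. Algebra} 1 (1964), 110--113.

\bibitem{benson} D.~J.~Benson, \emph{Representations and Cohomology II}, Cambridge University Press, 1991.

\bibitem{BC} D.~J.~Benson and J.~F.~Carlson, Complexity and multiple complexes, \emph{Math. Z.} 195 (1987), 221--238.

\bibitem{carlson} J.~F.~Carlson, Coclass and cohomology, \emph{J. Pure Appl. Algebra} 200 (2005), 251--266.

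\bibitem{dgg} A.~D\'{i}az Ramos, O.~Garaialde Oca\~{n}a and J.~Gonz\'{a}lez-S\'{a}nchez, Cohomology of uniserial $p$-adic space groups, arXiv:1603.03197.

\bibitem{dgg2} A.~D\'{i}az Ramos, O.~Garaialde Oca\~{n}a and J.~Gonz\'{a}lez-S\'{a}nchez, Cohomology of $p$-groups of nilpotency class smaller than $p$, arXiv:1612.06584.

\bibitem{evens} L.~Evens, \emph{The Cohomology of Groups}, Oxford University Press, 1991.

\bibitem{gg} O.~Garaialde Oca\~{n}a and J.~Gonz\'{a}lez-S\'{a}nchez, Cohomology of finite $p$-groups of fixed nilpotency class, arXiv:1802.09459.

\bibitem{GW} J.~Gonz\'{a}lez-S\'{a}nchez and T.~S.~Weigel, Finite $p$-central groups of height $k$, arXiv:0905.4513.

\bibitem{huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{jennings} S.~A.~Jennings, The structure of the group ring of a $p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941), 175--185.

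\bibitem{lazard} M.~Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. IH\'ES} 26 (1965).

\bibitem{LM} A.~Lubotzky and A.~Mann, Powerful $p$-groups. I. Finite groups, \emph{J. Algebra} 105 (1987), 484--505.

\bibitem{may} J.~P.~May, The cohomology of restricted Lie algebras and of Hopf algebras, \emph{J. Algebra} 3 (1966), 123--146.

\bibitem{ms} P.~A.~Minh and P.~Symonds, The cohomology of pro-$p$ groups with a powerfully embedded subgroup, \emph{J. Pure Appl. Algebra} 189 (2004), 221--246.

\bibitem{quillen} D.~Quillen, On the associated graded ring of a group ring, \emph{J. Algebra} 10 (1968), 411--418.

\bibitem{SyR} P.~Symonds, On the Castelnuovo--Mumford regularity of the cohomology ring of a group, \emph{J. Amer. Math. Soc.} 23 (2010), 1159--1173.

\bibitem{Sy} P.~Symonds, Rank, coclass and cohomology, arXiv:1902.02888.

\bibitem{SyP} P.~Symonds, Cohomology of profinite groups of bounded rank, arXiv:2002.00217.

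\bibitem{weigel} T.~S.~Weigel, $p$-central groups and Poincar\'e duality, \emph{Trans. Amer. Math. Soc.} 352 (2000), 4143--4154.

\end{thebibliography}

\end{document}
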